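\documentclass[reprint,pre]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\title{Exact Speed Limit for the Thermodynamic Control of Active Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Active particles dissipate heat even when they are left alone, so the cheapest
way to steer them takes a finite time. Geometric theories of this trade-off
assume slow driving or short persistence, and have identified the optimal
transportation speed with the self-propulsion speed $v$. In this work, we prove
a lower bound on the entropy production that needs neither assumption. It holds
for active Ornstein-Uhlenbeck and active Brownian particles in an arbitrary
time-dependent potential, which enters only through its mean stiffness. For
Ornstein-Uhlenbeck particles the bound is sharp: a moving harmonic trap attains
it at every duration, and an array of small traps attains it to leading order
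between arbitrary macroscopic distributions. With available stiffness $k$,
persistence time $\tau_p$, and friction $\gamma$, the optimal speed is
$v/\sqrt{1+k\tau_p/\gamma}$. The optimal protocol breaks the distribution into
clusters, whereas following the smooth geodesic costs more by a factor of at
least $\sqrt{1+k\tau_p/\gamma}$. As an application, we bound the efficiency and
power of active monothermal engines at any cycle time.
\end{abstract}
\maketitle

\emph{Introduction.}--Self-propelled particles turn a steady supply of energy
into persistent motion \cite{Bechinger2016}. An external potential can gather
them, carry them to a target, or draw work from them. These tasks have two
costs: the friction caused by the driving, which favors long protocols, and the
dissipation of self-propulsion, which favors short ones. The two costs are
coupled, because the potential that moves a particle also obstructs its
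swimming.

For passive particles, the least entropy production in a time $\tau$ is fixed by
the Wasserstein distance $\mathcal W$ between the initial and final
distributions \cite{Benamou2000,Aurell2011}. For active particles, Davis
\textit{et al.} found a finite optimal duration for slow and weak driving
\cite{Davis2024}. Wang \textit{et al.} \cite{Wang2025} treated arbitrary driving
rates to first order in the persistence time $\tau_p$. Along the Wasserstein
geodesic they obtained
$T\Delta S_{\rm tot}=\gamma\mathcal W^2/\tau+E_a\tau$ with
$E_a\approx\gamma v^2$, so that the optimal speed $\mathcal W/\tau$ is the
self-propulsion speed $v$. Their description of the work has since been carried
to second order in $\tau_p$ \cite{Cheng2026}, and interacting active machines
have been analyzed in linear response \cite{LiTu2026}. Protocols at finite
persistence have mostly been obtained within the family of harmonic traps
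\cite{Gupta2023,Baldovin2023,Schuttler2025,Baldovin2026,Davis2026}. These works
do not determine how small the dissipation can be when both the persistence and
the shape of the potential are arbitrary.

In this work, we answer that question with an exact inequality. We show that the
intrinsic dissipation can be lowered only by paying with stiffness, and we find
the optimal exchange between the two. We then construct protocols that attain
the inequality, which gives the minimum entropy production and the optimal speed
at any persistence. Finally, we apply it to cyclic engines.

\emph{Theoretical model.}--A particle in $d$ dimensions, in a bath at
temperature $T>0$ with $k_B=1$, obeys
\begin{equation}
\gamma\dot{\mathbf r}=-\nabla U(\mathbf r,t)+\gamma v(t)\mathbf n+\bm\xi .
\label{eq:model}
\end{equation}
The white noise has variance
$\langle\xi_i(t)\xi_j(t')\rangle=2\gamma T\delta_{ij}\delta(t-t')$, and we write
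$D\equiv T/\gamma$. The activity $v(t)\ge0$ may be modulated. The vector
$\mathbf n$ is a stationary process, independent of $\bm\xi$, with
$\langle n_i(t)n_j(t')\rangle=\delta_{ij}e^{-|t-t'|/\tau_p}/d$. We treat two
models, distinguished by a number $\nu$:
\begin{equation}
\nu=\begin{cases}
d, & \mathbf n\ \text{Gaussian},\\
d-1, & \mathbf n\ \text{diffusing on the unit sphere}.
\end{cases}
\end{equation}
The first is the active Ornstein-Uhlenbeck particle (AOUP), which is the
colored-noise model expanded in Ref.~\cite{Wang2025}. The second is the active
Brownian particle (ABP), with $d\ge2$.

We keep the joint distribution $p(\mathbf r,\mathbf n,t)$, with marginals
$P(\mathbf r,t)$ and $\pi(\mathbf n)$. The local polarization is the conditional
mean $\mathbf m\equiv\langle\mathbf n|\mathbf r\rangle$. Without approximation,
\begin{equation}
\partial_tP=-\nabla\cdot(\mathbf uP),\quad
\mathbf u=v\mathbf m-\frac{\nabla U}{\gamma}-D\nabla\ln P .
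\label{eq:u}
\end{equation}
The Gibbs entropy is $S\equiv-\langle\ln P\rangle$, and
$I\equiv\langle\ln[p/(P\pi)]\rangle\ge0$ is the mutual information between
position and propulsion. An overbar denotes a time average over $[0,\tau]$, and
$\Delta$ denotes a change over this interval.

\emph{Entropy production of thermodynamic control.}--We adopt the definitions
of Ref.~\cite{Wang2025}: the absorbed heat is
$Q\equiv\int_0^\tau\langle(-\gamma\dot{\mathbf r}+\bm\xi)\circ
\dot{\mathbf r}\rangle dt$, and the entropy production is
$\Delta S_{\rm tot}\equiv\Delta S-Q/T$. Section~\ref{sec:balance} of the
Supplementary Material shows that
\begin{equation}
T\Delta S_{\rm tot}=T\Delta I
+\gamma\int_0^\tau\left[\langle\mathbf u^2\rangle+E(t)\right]dt .
\label{eq:split}
\end{equation}
The term $\langle\mathbf u^2\rangle$ is the cost metric of optimal transport,
and its integral is at least $\mathcal W^2/\tau$ \cite{Benamou2000}. The
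remainder $E\ge0$ is the intrinsic dissipation. Discarding it gives a speed
limit of the kind known for subsystems in information thermodynamics
\cite{Horowitz2014,Nakazato2021}. That limit has no term growing with $\tau$,
so it cannot select a duration.

To control $E$, we introduce the dimensionless rate
\begin{equation}
K(t)\equiv\frac{\tau_p}{\nu}
\left[\frac{\langle\nabla^2U\rangle}{\gamma}+\dot S-\dot I\right].
\label{eq:K}
\end{equation}
In Sec.~\ref{sec:tradeoff} we prove that, at every instant, $K\ge0$ and
\begin{equation}
E\,(1+K)\ge v^2 .
\label{eq:tradeoff}
\end{equation}
The mechanism is as follows. A potential can stall a swimmer only if the
position reveals the direction of propulsion. Noise continually destroys this
correlation, and restoring it requires a contraction of phase space, whose mean
rate is $\langle\nabla^2U\rangle/\gamma$.

The Cauchy-Schwarz inequality in time turns Eq.~(\ref{eq:tradeoff}) into
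$\bar E(1+\bar K)\ge\bar v^2$. In terms of the mean stiffness
$\bar k\equiv\overline{\langle\nabla^2U\rangle}/d$, Eq.~(\ref{eq:split}) then
yields
\begin{equation}
T\Delta S_{\rm tot}\ge T\Delta I+\frac{\gamma\mathcal W^2}{\tau}
+\frac{\gamma\bar v^2\tau}{1+\kappa},
\label{eq:main}
\end{equation}
where
\begin{equation}
\kappa\equiv\bar K=\frac{d}{\nu}\frac{\bar k\tau_p}{\gamma}
+\frac{\tau_p(\Delta S-\Delta I)}{\nu\tau}\ge0 .
\label{eq:kappa}
\end{equation}
This speed limit is the first of our three results. It holds for every
potential, duration, activity, and persistence time. Apart from the end states,
the potential enters only through the number $\bar k$. The bound also covers $N$
interacting AOUPs, which form a single AOUP in configuration space with
$d\to Nd$ and $v^2\to Nv^2$; $\bar k$ then includes the interactions.

As a consistency check, a formal expansion for AOUPs gives
$\kappa\approx(\tau_pD/d)\overline{\langle|\nabla\ln P|^2\rangle}$ to first
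order in $\tau_p$ [see Eq.~(\ref{s:kappaG})]. For $d=3$, the coefficient
$\gamma v^2/(1+\kappa)$ then reduces to $E_a$ of Ref.~\cite{Wang2025},
including its first-order correction.

\emph{Optimal transportation speed.}--We now consider AOUPs at constant $v>0$
and allow every protocol with $\bar k\le k$, where $k>0$ is the available
stiffness. Define
\begin{equation}
v_*\equiv\frac{v}{\sqrt{1+k\tau_p/\gamma}} .
\label{eq:vstar}
\end{equation}
The quantity $\gamma v_*^2$ is the known heat rate in a static harmonic trap
\cite{GarciaMillan2021,Frydel2023}.

Suppose first that the steady state of the trap $k\mathbf r^2/2$ must be
translated by $\mathbf c\tau$. Then $\Delta S=\Delta I=0$, and
Eq.~(\ref{eq:main}) gives
$T\Delta S_{\rm tot}\ge\gamma(\mathbf c^2+v_*^2)\tau$. A harmonic trap centered
at $\mathbf ct+\gamma\mathbf c/k$ attains this value for all parameters
(Sec.~\ref{sec:trap}). Such ramps with jumps are known to be optimal among moving
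harmonic traps \cite{Schmiedl2007,Schuttler2025}. Equation~(\ref{eq:main}) shows
that no anharmonic or ratchet potential within the stiffness budget does better.

The same cost law governs arbitrary changes of shape on large scales. Let
$\rho_a\ne\rho_b$ be bounded probability densities with bounded supports. The
initial distribution is $L^{-d}\rho_a(\mathbf r/L)$, with $I(0)=o(L)$. We
require the rescaled final distribution $L^dP(L\mathbf x,\tau)$ to converge to
$\rho_b$ as $L\to\infty$, both in the $L^1$ norm and in Wasserstein distance.
Thus $\mathcal W$ grows in proportion to $L$. For any fixed $\tau/L>0$, we prove
in Sec.~\ref{sec:macro} that
\begin{equation}
\min T\Delta S_{\rm tot}=\frac{\gamma\mathcal W^2}{\tau}
+\gamma v_*^2\tau+o(L).
\label{eq:macro}
\end{equation}
The minimum is the same under the stronger requirement that no eigenvalue of the
Hessian of $U$ ever exceeds $k$. If the duration is also free, then
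\begin{equation}
\min T\Delta S_{\rm tot}=2\gamma v_*\mathcal W+o(L),
\label{eq:min}
\end{equation}
and every family of protocols reaching this value has
$\mathcal W/\tau\to v_*$. Equations~(\ref{eq:macro}) and (\ref{eq:min})
constitute our second result.

An optimal protocol has three stages. A lattice potential collects the
distribution into small clusters. Each cluster is then carried by its own trap
along a straight line given by the optimal transport map. Finally, the traps are
switched off and diffusion smooths the clusters into the target. Fine structure
of this kind is necessary. If the distribution stays smooth, in the sense that
$\overline{\langle|\nabla\ln P|^2\rangle}\to0$, then for any duration
\begin{equation}
T\Delta S_{\rm tot}\ge2\gamma v\mathcal W-o(L).
\label{eq:smooth}
\end{equation}
Following a smooth geodesic, as in Ref.~\cite{Wang2025}, therefore costs at least
$\sqrt{1+k\tau_p/\gamma}$ times the minimum. The optimal speed equals $v$ only
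in the soft limit $k\tau_p/\gamma\to0$. As $k$ grows, both the optimal speed and
the cost per unit distance tend to zero.

For ABPs whose orientation is initially independent of position, the same
protocol has the same cost. The lower bound holds with $k$ replaced by
$kd/(d-1)$ in Eq.~(\ref{eq:vstar}). Their minimum cost at free duration is thus
determined to within a factor $\sqrt{d/(d-1)}$, about $1.22$ in three
dimensions, at every persistence time.

\emph{Active monothermal engines.}--Let $U$, $v$, and $p$ be periodic with period
$\tau$, and let $W<0$ be the mean input work per cycle. The power is
$\mathrm P\equiv-W/\tau$, and the efficiency is $\varepsilon\equiv W/(W+Q)$, as
in Ref.~\cite{Wang2025}. Define the figure of merit
\begin{equation}
Z\equiv\frac{\overline{v^2}}{\bar v^2}(1+\kappa)-1,\qquad
\kappa=\frac d\nu\frac{\bar k\tau_p}{\gamma}.
\label{eq:Z}
\end{equation}
Our third result, derived in Sec.~\ref{sec:engine} for both models, is
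\begin{equation}
\varepsilon\le\frac{\sqrt{1+Z}-1}{\sqrt{1+Z}+1},\qquad
\mathrm P\le\frac{\gamma\overline{v^2}}{4}\frac{Z}{1+Z}.
\label{eq:engine}
\end{equation}
Li and Tu found an efficiency of this thermoelectric form for slow driving
\cite{LiTu2026}. Their formula contains a prefactor and a figure of merit that
must be computed from response functions along each cycle.
Equation~(\ref{eq:engine}) holds at any cycle time, and for AOUPs at constant
activity its figure of merit is simply $Z=\bar k\tau_p/\gamma$. The power bound
lowers by the factor $Z/(1+Z)$ the ceiling $\gamma v^2/4$ that applies when the
propulsion can be observed \cite{Cocconi2023}.

These bounds also limit the range of the first-order theory. For two strokes of
equal duration with activities $v_h$ and $v_l$, that theory predicts a maximum
power growing as $v_h^4$ and an efficiency at maximum power tending to $1/2$
\cite{Wang2025}. By Eq.~(\ref{eq:engine}), the power cannot grow faster than
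$v_h^2$. Equal strokes also have $\overline{v^2}\le2\bar v^2$, so an efficiency
of $1/2$ requires $\kappa\ge7/2$. For $\kappa\to0$ their efficiency is at most
$3-2\sqrt2\approx0.17$.

\emph{Conclusions.}--We have derived a speed limit for active matter without
expanding in the persistence time or the driving rate. The external cost is set
by the Wasserstein distance, and the intrinsic cost by the mean stiffness. For
AOUPs the limit is attained, and the optimal speed
$v/\sqrt{1+k\tau_p/\gamma}$ depends on the controller as well as on the
particle.

Some questions remain. For general changes of shape, the minimum has been found
only to leading order in the size of the distribution. We have not shown that
the constant for ABPs, or the engine bounds, can be attained. As in
Ref.~\cite{Wang2025}, the heat considered here is that exchanged through
translational friction; a motor that burns fuel while stalled has an additional
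chemical cost.

%=====================================================================
\onecolumngrid
\clearpage
\begin{center}
{\large\bf Supplementary Material}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Throughout, $U$ is smooth in $\mathbf r$ with bounded second derivatives, and
$U$ and $v$ are piecewise smooth in time. Jumps of the controls leave $p$
unchanged and exchange no heat. The initial state has finite $S$, $I$, and
second moments. As usual, boundary terms at infinity are dropped in integrations
by parts.

\section{The balance equations\label{sec:balance}}

With the drift $\mathbf F\equiv v\mathbf n-\nabla U/\gamma$, both models obey
\begin{equation}
\partial_tp=-\nabla\cdot(\mathbf Fp-D\nabla p)
+\frac1{\nu\tau_p}\nabla_n\cdot\left[\pi\nabla_n\frac p\pi\right].
\label{s:FP}
\end{equation}
For AOUPs, $\pi\propto e^{-d\mathbf n^2/2}$ on $\mathbb R^d$. For ABPs, $\pi$ is
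uniform and $\nabla_n$ is the gradient on the sphere. In both cases
$\langle\mathbf n^2\rangle=1$. We define
\begin{equation}
\mathbf g\equiv\nabla\ln P,\qquad
\mathbf h\equiv\nabla\ln(p/P),\qquad
\mathbf q\equiv\nabla_n\ln(p/\pi),
\end{equation}
and the scalars
\begin{equation}
G\equiv\langle\mathbf g^2\rangle,\quad
H\equiv\langle\mathbf h^2\rangle,\quad
R\equiv\frac{\langle\mathbf q^2\rangle}{\nu\tau_p},\quad
M\equiv\langle\mathbf m^2\rangle,\quad
\beta\equiv-\langle\mathbf m\cdot\mathbf g\rangle .
\end{equation}
Both $\mathbf h$ and $\delta\mathbf n\equiv\mathbf n-\mathbf m$ have zero mean at
fixed $\mathbf r$. Moreover, $\langle\mathbf n\cdot(\mathbf g+\mathbf h)\rangle
=\int\mathbf n\cdot\nabla p=0$. Hence
\begin{equation}
\langle|\nabla\ln p|^2\rangle=G+H,\qquad
\langle\delta\mathbf n^2\rangle=1-M,\qquad
\langle\delta\mathbf n\cdot\mathbf h\rangle=\beta .
\label{s:moments}
\end{equation}
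Since $p$ is a density, $\mathbf n$ is not a function of $\mathbf r$, and so
$M<1$.

By Eq.~(\ref{eq:model}), $-\gamma\dot{\mathbf r}+\bm\xi=-\gamma\mathbf F$.
Converting the Stratonovich product gives the heat rate
\begin{equation}
-\dot Q=\gamma\langle\mathbf F^2\rangle-D\langle\nabla^2U\rangle .
\label{s:heat}
\end{equation}
Differentiating $S-I=-\langle\ln(p/\pi)\rangle$ with Eq.~(\ref{s:FP}), and $S$
with Eq.~(\ref{eq:u}), we find
\begin{align}
\dot S-\dot I&=-\langle\nabla^2U\rangle/\gamma+D(G+H)+R,\label{s:Sc}\\
\dot S&=-\langle\mathbf u\cdot\mathbf g\rangle
=-\langle\nabla^2U\rangle/\gamma+v\beta+DG.\label{s:S}
\end{align}
Because $\langle\mathbf F\cdot\nabla\ln p\rangle=\langle\nabla^2U\rangle/\gamma$,
Eqs.~(\ref{s:heat}) and (\ref{s:Sc}) combine to
\begin{equation}
T(\dot S-\dot I)-\dot Q=\gamma\langle|\mathbf F-D\nabla\ln p|^2\rangle+TR .
\end{equation}
Now $\mathbf F-D\nabla\ln p=\mathbf u+\mathbf w$, where
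$\mathbf w\equiv v\,\delta\mathbf n-D\mathbf h$ has zero mean at fixed
$\mathbf r$. The cross term $\langle\mathbf u\cdot\mathbf w\rangle$ therefore
vanishes, which proves Eq.~(\ref{eq:split}) with
\begin{equation}
E=\langle\mathbf w^2\rangle+DR .
\label{s:E}
\end{equation}

\section{The trade-off between dissipation and stiffness\label{sec:tradeoff}}

We first prove a Cram\'er-Rao type inequality \cite{Stam1959} for the propulsion
vector:
\begin{equation}
\frac{\tau_pR}{\nu}=\frac{\langle\mathbf q^2\rangle}{\nu^2}\ge\frac M{1-M}.
\label{s:CR}
\end{equation}
For AOUPs, $\mathbf q=\nabla_n\ln p+d\,\mathbf n$. Integration by parts gives
$\langle\mathbf n\cdot\nabla_n\ln p\rangle
=\langle\delta\mathbf n\cdot\nabla_n\ln p\rangle=-d$. The Cauchy-Schwarz
inequality then yields
\begin{equation}
\langle\mathbf q^2\rangle=\langle|\nabla_n\ln p|^2\rangle-d^2
\ge\frac{d^2}{1-M}-d^2=\frac{d^2M}{1-M}.
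\end{equation}
For ABPs, take $f\equiv\mathbf m(\mathbf r)\cdot\mathbf n$. It satisfies
$\langle f\rangle=M$, $\nabla_n^2f=-(d-1)f$, and
$|\nabla_nf|^2=\mathbf m^2-f^2$. Therefore
\begin{equation}
\langle\nabla_nf\cdot\mathbf q\rangle=(d-1)M,\qquad
\langle|\nabla_nf|^2\rangle\le M-M^2 .
\end{equation}
The Cauchy-Schwarz inequality gives
$(d-1)^2M^2\le\langle\mathbf q^2\rangle M(1-M)$. This implies
Eq.~(\ref{s:CR}), which is trivial when $M=0$.

Three further applications of the Cauchy-Schwarz inequality, using the
definition of $\beta$ and Eq.~(\ref{s:moments}), give
\begin{equation}
MG\ge\beta^2,\qquad (1-M)H\ge\beta^2,\qquad
(1-M)\langle\mathbf w^2\rangle\ge
\langle\delta\mathbf n\cdot\mathbf w\rangle^2=[v(1-M)-D\beta]^2 .
\label{s:CS}
\end{equation}
The first two imply $M(G+H)\ge\beta^2/(1-M)$.

By Eq.~(\ref{s:Sc}), $K=(\tau_p/\nu)[R+D(G+H)]\ge0$. We write $E=X_1+X_2$ and
$1+K=Y_1+Y_2$, where
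\begin{equation}
X_1=\langle\mathbf w^2\rangle,\qquad X_2=DR,\qquad
Y_1=1+\frac{\tau_pR}\nu,\qquad Y_2=\frac{\tau_pD(G+H)}\nu .
\end{equation}
Set $b\equiv D\beta/(1-M)$. Equations~(\ref{s:CR}) and (\ref{s:CS}) give
\begin{equation}
X_1Y_1\ge\frac{\langle\mathbf w^2\rangle}{1-M}\ge(v-b)^2,\qquad
X_2Y_2\ge\frac{D^2M(G+H)}{1-M}\ge b^2 .
\end{equation}
Consequently,
\begin{equation}
\sqrt{E(1+K)}\ge\sqrt{X_1Y_1}+\sqrt{X_2Y_2}\ge|v-b|+|b|\ge v .
\end{equation}
This proves Eq.~(\ref{eq:tradeoff}), and hence Eq.~(\ref{eq:main}).

\section{The moving harmonic trap\label{sec:trap}}

Let $v$ be constant, put $\omega\equiv k/\gamma$, and let $\mathbf z$ solve
\begin{equation}
\dot{\mathbf z}=-\omega\mathbf z+v\mathbf n+\bm\xi/\gamma .
\label{s:z}
\end{equation}
In both models the second moments obey closed equations,
\begin{equation}
\frac{d}{dt}\langle\mathbf n\cdot\mathbf z\rangle
=v-(\omega+\tau_p^{-1})\langle\mathbf n\cdot\mathbf z\rangle,\qquad
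\frac12\frac{d}{dt}\langle\mathbf z^2\rangle
=v\langle\mathbf n\cdot\mathbf z\rangle+dD-\omega\langle\mathbf z^2\rangle .
\end{equation}
They relax exponentially to a steady state in which
\begin{equation}
\langle|v\mathbf n-\omega\mathbf z|^2\rangle-dD\omega
=v^2-\omega v\langle\mathbf n\cdot\mathbf z\rangle
=\frac{v^2}{1+\omega\tau_p}=v_*^2 .
\label{s:steady}
\end{equation}
Now take $U=(k/2)|\mathbf r-\mathbf ct-\mathbf c/\omega|^2$. The variable
$\mathbf z=\mathbf r-\mathbf ct$ obeys Eq.~(\ref{s:z}), so it remains stationary
if it starts so. Since $\mathbf F=\mathbf c+v\mathbf n-\omega\mathbf z$,
Eqs.~(\ref{s:heat}) and (\ref{s:steady}) give
$-\dot Q=\gamma(\mathbf c^2+v_*^2)$. Here $\mathcal W=|\mathbf c|\tau$,
$\bar k=k$, and $\Delta S=\Delta I=0$. Thus Eq.~(\ref{eq:main}) is an equality
for AOUPs.

\section{The optimal control of a macroscopic distribution\label{sec:macro}}

We treat AOUPs and give the changes for ABPs at the end. The symbol $C$ denotes
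positive constants independent of $L$.

\subsection{The lower bounds}

Put $\kappa_0\equiv k\tau_p/\gamma$. Convexity gives
$(1+\kappa)^{-1}\ge(1+\kappa_0)^{-1}-(\kappa-\kappa_0)(1+\kappa_0)^{-2}$. For
$\bar k\le k$, Eq.~(\ref{eq:main}) therefore implies
\begin{equation}
T\Delta S_{\rm tot}\ge\frac{\gamma\mathcal W^2}\tau+\gamma v_*^2\tau
+(T+\Theta)\Delta I-\Theta\Delta S,\qquad
\Theta\equiv\frac{\gamma v^2\tau_p}{d(1+\kappa_0)^2}.
\label{s:linear}
\end{equation}
The final second moment is at most $CL^2$. Since a Gaussian maximizes the
entropy at given second moment, $S(\tau)\le d\ln L+C$. Since $\rho_a$ is
bounded, $S(0)\ge d\ln L-C$. Thus
\begin{equation}
\Delta S\le C,\qquad \Delta I\ge-I(0)=-o(L).
\label{s:ends}
\end{equation}
This proves the lower bound in Eq.~(\ref{eq:macro}), with an error independent
of $\tau$. The identity
\begin{equation}
\frac{\mathcal W^2}\tau+v_*^2\tau
=2v_*\mathcal W+\frac{(\mathcal W-v_*\tau)^2}{\tau}
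\end{equation}
gives the lower bound in Eq.~(\ref{eq:min}), and shows that reaching it forces
$\mathcal W/\tau\to v_*$.

For smooth distributions we use Eq.~(\ref{s:S}) and $\beta\le\sqrt G$ to write
\begin{equation}
\kappa=\frac{\tau_p}\nu\left[D\bar G+v\bar\beta-\frac{\Delta I}\tau\right]
\le\frac{\tau_p}\nu\left[D\bar G+v\sqrt{\bar G}+\frac{I(0)}\tau\right].
\label{s:kappaG}
\end{equation}
If $\bar G\to0$, then Eq.~(\ref{eq:main}) and $(1+\kappa)^{-1}\ge1-\kappa$ give
$T\Delta S_{\rm tot}\ge\gamma\mathcal W^2/\tau+\gamma v^2\tau[1-o(1)]-o(L)$.
Minimizing over $\tau$ proves Eq.~(\ref{eq:smooth}).

It remains to construct protocols that attain Eq.~(\ref{eq:macro}) for
$\tau=\theta L$ with any fixed $\theta>0$. The choice
$\theta=\mathcal W(\rho_a,\rho_b)/v_*$ then attains Eq.~(\ref{eq:min}).

\subsection{The transport map}

We use two results of optimal transport theory. First, the gradient of a convex
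function is an optimal map from any density to its image \cite{Villani2003}.
Second, between two smooth and strictly positive densities on a closed ball, the
optimal map is $\bm\Phi=\nabla\varphi$, with $\varphi$ convex and twice
continuously differentiable up to the boundary \cite{Caffarelli1996,Urbas1997}.
The Jacobian determinant of $\bm\Phi$ is a ratio of the two densities. Hence the
eigenvalues of $\nabla\bm\Phi$ lie in $[\lambda^{-1},\lambda]$ for some
$\lambda\ge1$.

Choose a closed ball $B$ containing the supports of $\rho_a$ and $\rho_b$ in its
interior. Approximate both densities to within $\epsilon$ in $L^1$ by smooth
positive densities on $B$, and let $\bm\Phi$ be the optimal map between the
approximants. The image $\rho_b^\epsilon$ of $\rho_a$ under $\bm\Phi$ is within
$2\epsilon$ of $\rho_b$ in $L^1$. Since $B$ is bounded, it also converges to
$\rho_b$ in Wasserstein distance as $\epsilon\to0$.

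It therefore suffices to attain Eq.~(\ref{eq:macro}) for the target
$\rho_b^\epsilon$ at each fixed $\epsilon$. A diagonal sequence with
$\epsilon\to0$ sufficiently slowly then attains it for $\rho_b$. From now on
$\epsilon$ is fixed, and
\begin{equation}
\bm\Phi_L(\mathbf r)\equiv L\bm\Phi(\mathbf r/L),\qquad
\mathcal W_\epsilon^2\equiv\mathcal W^2(\rho_a,\rho_b^\epsilon)
=\int|\bm\Phi(\mathbf x)-\mathbf x|^2\rho_a(\mathbf x)\,d\mathbf x .
\end{equation}

\subsection{The protocol}

We choose a lattice spacing $\Lambda$, a trap radius $\ell$, and two switching
times:
\begin{equation}
\Lambda=L^{1/4},\qquad\ell=\ln L,\qquad t_1=\ell^2,\qquad t_2=\tau-L^{3/4}.
\end{equation}
Lengths and times are measured in arbitrary fixed units, and $L$ is large.

\emph{Capture, $0<t<t_1$.} Let $V(x)$ be the convolution of
$(k/2)\,\mathrm{dist}(x,\Lambda\mathbb Z)^2$ with a fixed smooth even probability
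density supported in $[-1,1]$. Then $V'(x)=kx$ for $|x|\le\Lambda/2-1$, while
$V''\le k$ and $|V'|+|V''|\le C\Lambda$ everywhere. We apply $U=\sum_iV(r_i)$.

\emph{Transport, $t_1<t<t_2$.} To each site
$\mathbf a\in\Lambda\mathbb Z^d\cap LB$ we assign a trap center
\begin{equation}
\mathbf y_{\mathbf a}(t)=\mathbf a+(t-t_1)\mathbf c_{\mathbf a},\qquad
\mathbf c_{\mathbf a}=\frac{\bm\Phi_L(\mathbf a)-\mathbf a}{t_2-t_1},\qquad
|\mathbf c_{\mathbf a}|\le C .
\end{equation}
Each center is a convex combination of $\mathbf a$ and $\bm\Phi_L(\mathbf a)$,
so
$(\mathbf y_{\mathbf a}-\mathbf y_{\mathbf a'})\cdot(\mathbf a-\mathbf a')
\ge|\mathbf a-\mathbf a'|^2/\lambda$. Distinct centers thus stay at least
$\Lambda/\lambda>4\ell$ apart. Let $\chi$ be smooth and nonincreasing, equal to
$1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We apply the sum of radial wells
defined by
\begin{equation}
\nabla U=k\sum_{\mathbf a}(\mathbf r-\mathbf y_{\mathbf a})\,
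\chi(|\mathbf r-\mathbf y_{\mathbf a}|/\ell).
\end{equation}
The wells do not overlap. At distance $s\ell$ from a center, the Hessian has
eigenvalues $k\chi(s)$ and $k[\chi(s)+s\chi'(s)]$, both at most $k$. Also,
$|\nabla U|\le2k\ell$ and $|\nabla^2U|\le C$.

\emph{Release, $t_2<t<\tau$.} We set $U=0$.

In all three stages the Hessian is at most $k$, so $\bar k\le k$.

\subsection{The entropy production}

Let $\mathbf a$ be the site nearest to the initial position $\mathbf r_0$; it
lies in $LB$ for large $L$. Let $\mathbf z$ solve Eq.~(\ref{s:z}) with
$\mathbf z(0)=0$ and the same noises as the particle. Consider the event
\begin{equation}
\mathcal A=\Big\{\max_i|r_{0,i}-a_i|\le\Lambda/2-\ell,\quad
\sup_{t\le\tau}|\mathbf z(t)|\le\ell/4\Big\}.
\end{equation}
The first condition fails with probability at most $C\ell/\Lambda$, because
$\rho_a$ is bounded and has bounded support. The process $\mathbf z$ is centered
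and Gaussian, with bounded variance and
$\langle|\mathbf z(t)-\mathbf z(t')|^2\rangle\le C|t-t'|$. By the standard tail
bound for Gaussian suprema \cite{Adler2007}, $|\mathbf z|$ exceeds $\ell/4$ in a
given unit time interval with probability at most $Ce^{-\ell^2/C}$. Summing over
$O(L)$ intervals gives
\begin{equation}
\eta\equiv\Pr(\mathcal A^c)\le C\ell L^{-1/4}.
\label{s:bad}
\end{equation}

On $\mathcal A$, the trajectory is
\begin{equation}
\mathbf r(t)=\mathbf z(t)+(\mathbf r_0-\mathbf a)e^{-\omega t}+
\begin{cases}
\mathbf a, & t\le t_1,\\
\mathbf y_{\mathbf a}(t)
-\mathbf c_{\mathbf a}[1-e^{-\omega(t-t_1)}]/\omega, & t_1\le t\le t_2 .
\end{cases}
\label{s:traj}
\end{equation}
Indeed, this expression solves the equation of motion in a harmonic well. It
obeys $|r_i-a_i|\le\Lambda/2-3\ell/4$ during capture, and
$|\mathbf r-\mathbf y_{\mathbf a}|\le\ell/4+C\Lambda e^{-\omega\ell^2}+C\le\ell$
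during transport. It thus never leaves the region where the force is harmonic,
and by uniqueness it is the true trajectory.

During transport, the drift on $\mathcal A$ therefore equals
\begin{equation}
\tilde{\mathbf F}\equiv\mathbf c_{\mathbf a}+(v\mathbf n-\omega\mathbf z)
-\omega(\mathbf r_0-\mathbf a)e^{-\omega t}
-\mathbf c_{\mathbf a}e^{-\omega(t-t_1)} .
\label{s:Ft}
\end{equation}
We use this formula to define $\tilde{\mathbf F}$ for all realizations. The
fourth moments of $\mathbf F$ and $\tilde{\mathbf F}$ are at most $C\ell^4$.
Hence, uniformly for $t_1<t<t_2$,
\begin{equation}
|\langle\mathbf F^2\rangle-\langle\tilde{\mathbf F}^2\rangle|
\le C\ell^2\sqrt\eta\to0,\qquad
|\langle\nabla^2U\rangle-dk|\le C\eta\to0 .
\end{equation}

We next evaluate $\langle\tilde{\mathbf F}^2\rangle$. The last two terms of
Eq.~(\ref{s:Ft}) are bounded by $Ce^{-\omega(t-t_1)}$, so they contribute $O(1)$
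to its time integral. Given the initial state, the mean of
$v\mathbf n-\omega\mathbf z$ is $\mathbf n(0)$ times an exponentially decaying
function of $t$. Its correlation with $\mathbf c_{\mathbf a}$ is thus $o(1)$ for
$t\ge t_1$. Finally,
$\langle\mathbf c_{\mathbf a}^2\rangle\to\mathcal W_\epsilon^2/\theta^2$,
because $\bm\Phi$ is Lipschitz and $\Lambda/L\to0$. Equations~(\ref{s:heat}) and
(\ref{s:steady}) now give the heat released during transport:
\begin{equation}
-Q_{\rm transport}
=\gamma\tau\left[\mathcal W_\epsilon^2/\theta^2+v_*^2\right]+o(L).
\end{equation}

By Eq.~(\ref{s:heat}), capture releases at most $C\Lambda^2t_1=o(L)$, and the
last stage releases $\gamma v^2L^{3/4}=o(L)$. The final second moment is
$O(L^2)$, as shown next, so $\Delta S\le C$ as in Eq.~(\ref{s:ends}).
Altogether,
\begin{equation}
T\Delta S_{\rm tot}\le\frac{\gamma(L\mathcal W_\epsilon)^2}{\tau}
+\gamma v_*^2\tau+o(L).
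\end{equation}

\subsection{The final distribution}

On $\mathcal A$, Eq.~(\ref{s:traj}) gives
$|\mathbf r(t_2)-\bm\Phi_L(\mathbf r_0)|\le C\Lambda$. The bounds on the force
imply $\langle|\mathbf r(t_2)|^4\rangle\le C(\ell L)^4$. The complement of
$\mathcal A$ therefore adds at most $C\ell^2L^2\sqrt\eta=o(L^2)$ to the mean
square of this difference. The mean square displacement during release is
$O(L^{3/4})$. Hence
\begin{equation}
\langle|\mathbf r(\tau)-\bm\Phi_L(\mathbf r_0)|^2\rangle=o(L^2),
\end{equation}
which proves convergence to $\rho_b^\epsilon$ in Wasserstein distance.

For convergence in $L^1$, write
$\mathbf n(t)=e^{-t/\tau_p}\mathbf n(0)+\tilde{\mathbf n}(t)$, where
$\tilde{\mathbf n}$ is independent of the initial state. Define $\mathbf e$ by
\begin{equation}
\mathbf r(\tau)=\bm\Phi_L(\mathbf r_0)+\mathbf X_{\rm act}+\mathbf X_{\rm th}
+\mathbf e,\qquad
\mathbf X_{\rm act}=v\int_{t_2}^\tau\tilde{\mathbf n}\,dt,\qquad
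\mathbf X_{\rm th}=\frac1\gamma\int_{t_2}^\tau\bm\xi\,dt .
\end{equation}
On $\mathcal A$ we have $|\mathbf e|\le C\Lambda+C|\mathbf n(0)|$. The vector
$\mathbf X_{\rm th}$ is Gaussian with variance $2DL^{3/4}$ per component, and it
is independent of $(\mathbf r_0,\mathbf X_{\rm act},\mathbf e)$. Deleting
$\mathbf e$ therefore changes the final density in $L^1$ by at most
\begin{equation}
\big\langle\min\{2,\,C|\mathbf e|L^{-3/8}\}\big\rangle
\le2\eta+CL^{-1/8}\to0 .
\end{equation}
After this deletion and rescaling by $L$, the density is the convolution of
$\rho_b^\epsilon$ with the law of
$(\mathbf X_{\rm act}+\mathbf X_{\rm th})/L$. That law concentrates at zero, so
the convolution converges to $\rho_b^\epsilon$ in $L^1$. This completes the
proof of Eqs.~(\ref{eq:macro}) and (\ref{eq:min}).

For ABPs, the lower bounds hold with $\kappa_0=dk\tau_p/(\nu\gamma)$, with
$v_*^2$ replaced by $v^2/(1+\kappa_0)$, and with $d$ replaced by $\nu$ in
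$\Theta$. If $\mathbf n(0)$ is independent of $\mathbf r_0$, the construction
needs only two changes. The process $\mathbf z$ is now a Gaussian process plus a
term bounded by $v/\omega$, so Eq.~(\ref{s:bad}) still holds. In the last step,
one takes $\tilde{\mathbf n}=\mathbf n$.

\section{The bounds on an active monothermal engine\label{sec:engine}}

Over a cycle, $\Delta\langle U\rangle=\Delta S=\Delta I=0$. The input work
$W\equiv\int_0^\tau\langle\partial_tU\rangle dt$ then equals
$-\int_0^\tau\langle\nabla U\cdot\mathbf u\rangle dt$. We insert
$\nabla U=\gamma(v\mathbf m-\mathbf u-D\mathbf g)$ and use
$\langle\mathbf u\cdot\mathbf g\rangle=-\dot S$. Together with
Eq.~(\ref{eq:split}), this gives
\begin{equation}
\mathrm P=\gamma\,\overline{v\langle\mathbf m\cdot\mathbf u\rangle}
-\gamma\,\overline{\langle\mathbf u^2\rangle},\qquad
-Q/\tau=\gamma\,\overline{\langle\mathbf u^2\rangle}+\gamma\bar E .
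\label{s:cycle}
\end{equation}
Subtracting Eq.~(\ref{s:Sc}) from Eq.~(\ref{s:S}) yields $\dot I=v\beta-DH-R$.
Expanding Eq.~(\ref{s:E}) and eliminating $\beta$, we obtain
\begin{equation}
E=v^2(1-M)-D(DH+R)-2D\dot I,\qquad\text{so that}\qquad
\overline{v^2M}\le\overline{v^2}-\bar E .
\end{equation}
Let $v_c^2\equiv\bar v^2/(1+\kappa)=\overline{v^2}/(1+Z)$.
Equation~(\ref{eq:tradeoff}) gives $\bar E\ge v_c^2$, and therefore
$\overline{v^2M}\le Zv_c^2$. With
$x\equiv\overline{\langle\mathbf u^2\rangle}^{\,1/2}/v_c$, the Cauchy-Schwarz
inequality turns Eq.~(\ref{s:cycle}) into
\begin{equation}
\mathrm P\le\gamma v_c^2(\sqrt Z\,x-x^2),\qquad
-Q/\tau\ge\gamma v_c^2(1+x^2).
\end{equation}
Maximizing the first expression over $x$ gives
$\mathrm P\le\gamma v_c^2Z/4$, which is the power bound in
Eq.~(\ref{eq:engine}).

For the efficiency, let $y\equiv(\sqrt{1+Z}-1)/2$, so that $4y(1+y)=Z$. Then
\begin{equation}
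y(1+x^2)-(\sqrt Z\,x-x^2)=\big(\sqrt{1+y}\,x-\sqrt y\big)^2\ge0 .
\end{equation}
Hence $-W\le y(-Q)$ and $\varepsilon\le y/(1+y)$, which is the efficiency bound
in Eq.~(\ref{eq:engine}).

\end{document}
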